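\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{The neighbourhoods and the number of\\ $P_7$-free bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lozin and Zamaraev that there are
$n^{\Theta(n)}$ labelled $P_7$-free bipartite graphs on $n$ vertices. The proof uses no
decomposition. It rests on the fact that, in such a graph, the vertices of one part have at most
$2k$ different neighbourhoods within any $k\ge 1$ vertices of the other part. The argument also
shows that these graphs have bounded symmetric difference, as conjectured by Alecu, Alekseev,
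Atminas, Lozin and Zamaraev.
\end{abstract}

\section{Introduction}

A class of graphs $X$ is {\it hereditary} if it contains all induced subgraphs of its members.
Its {\it speed} $X_n$ counts the graphs in $X$ with vertex set $\{1,\ldots,n\}$, and $X$ is
{\it factorial} if $X_n=n^{\Theta(n)}$.

Scheinerman and Zito \cite{SZ} and Alekseev \cite{Ale} showed that the slowest hereditary classes
fall into four layers: constant, polynomial, exponential and factorial. The first three are well
understood (see also \cite{BBW}), whereas membership in the fourth can be hard to decide even for
classes of bipartite graphs. Allen \cite{Allen} decided it for all classes of bipartite graphs with
one forbidden induced subgraph, except when this subgraph is the path $P_7$. Lozin and Zamaraev
\cite{LZ} settled the remaining case: $P_7$-free bipartite graphs form a factorial class.

Their proof, the only one known to us, is structural. It introduces the chain decomposition, shows
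how to recover a graph from the two components of this decomposition and two marker vertices, and
counts the resulting decomposition trees. It then finds a chain decomposition in every $P_7$-free
bipartite graph or in its bipartite complement, by means of clique cutsets in auxiliary
quasi-threshold graphs.

A simpler way to count the graphs in a hereditary class is available when each of them has two
vertices whose neighbourhoods differ in a bounded number of places: delete one of the two and record
the difference \cite{ACLZ}. Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite{AAALZ} conjectured
that $P_7$-free bipartite graphs always have such a pair. We prove this conjecture, and so obtain
the theorem of \cite{LZ} without any of the machinery above. The new ingredient is a linear bound on
the number of different neighbourhoods, whose proof amounts to exhibiting four induced paths. It is
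known that a linear bound of this kind yields two similar vertices, by Haussler's packing lemma
\cite{Haussler} (see e.g.\ \cite[Appendix~A]{BDPST}). We give a direct argument for this step as
well, so the only outside fact needed for the main result is the Cauchy--Schwarz inequality.

The proof has two parts. Section~\ref{sec:sparse} gives a factorial upper bound for bipartite graphs
with few neighbourhoods, and Section~\ref{sec:P7} shows that $P_7$-free bipartite graphs are among
them. Notation is fixed in Section~\ref{sec:prel}.

\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple. We write $G=(U,W,E)$ for a bipartite graph with parts $U$ and $W$
and edge set $E$, and $N(x)$ for the neighbourhood of a vertex $x$. The path on $k$ vertices is
denoted by $P_k$, and a graph is {\it $P_k$-free} if none of its induced subgraphs is isomorphic to
$P_k$. For a set $A$ and an element $w\notin A$, we abbreviate $A\cup\{w\}$ to $A+w$.

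The {\it trace} of a vertex $x$ on a set $S$ is $N(x)\cap S$. A vertex {\it distinguishes} two
vertices $x,y$ of the same part if it is adjacent to exactly one of them, that is, if it lies in the
symmetric difference $N(x)\bigtriangleup N(y)$.

\section{Trace-sparse bipartite graphs}
\label{sec:sparse}

Call a graph {\it trace-sparse} if it has a bipartition in which, for every non-empty subset $S$ of
either part, the vertices of the opposite part have at most $2|S|$ different traces on $S$. Deleting
a vertex preserves this condition, so trace-sparse graphs form a hereditary class. We find two
similar vertices in these graphs in Section~\ref{sec:twins} and count the graphs in
Section~\ref{sec:count}.

\subsection{Vertices with similar neighbourhoods}
\label{sec:twins}

We group the vertices of one part by their traces on a set $S$ and examine how one further vertex
splits the groups. This outline comes from Chazelle's version of the proof of the packing lemma (see
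\cite[Section~5.3]{Matousek}). There $S$ is random; here it is chosen by a maximality condition.

\begin{lemma}\label{lem:twins}
Every trace-sparse graph with at least three vertices has two distinct vertices $x,y$ in the same
part such that $|N(x)\bigtriangleup N(y)|\le 144$.
\end{lemma}

\begin{proof}
Let $U$ and $W$ be the parts given by the definition, with $m=|U|\ge |W|$. Then $m\ge 2$. For
$S\subseteq W$, let $\cP(S)$ be the partition of $U$ into classes of vertices with the same trace on
$S$, and put
$$
	\Phi(S)=\sum_{K\in\cP(S)}\sqrt{|K|}.
$$
Fix an inclusion-maximal set $S\subseteq W$ with $\Phi(S)\ge 3|S|$. Such a set exists, because the
empty set satisfies the inequality. Let $t$ be the number of classes of $\cP(S)$.

\medskip
\noindent
\textbf{Claim 1.} $t\le m/2$.

\medskip
\noindent
\textit{Proof.} If $S=\emptyset$, then $t=1$. Otherwise $t\le 2|S|$, and the Cauchy--Schwarz
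inequality gives $3t/2\le 3|S|\le\Phi(S)\le\sqrt{tm}$. Hence $t\le 4m/9$.

\medskip
Arrange each class of $\cP(S)$ in an arbitrary linear order, and call a pair of consecutive vertices
of a class a {\it link}. By Claim~1, there are $m-t\ge m/2$ links.

\medskip
\noindent
\textbf{Claim 2.} \textit{Every vertex $w\in W$ distinguishes at most $72$ links.}

\medskip
\noindent
\textit{Proof.} A vertex of $S$ distinguishes no link, so let $w\notin S$. Split each class
$K\in\cP(S)$ into the neighbours and the non-neighbours of $w$, and let $a_K\le b_K$ be the sizes of
the two pieces (possibly $a_K=0$). Squaring both sides shows that
$\sqrt{a+b}\le\frac12\sqrt{a}+\sqrt{b}$ whenever $0\le a\le b$. By the maximality of $S$, we have
$\Phi(S+w)<3|S|+3\le\Phi(S)+3$. Therefore
$$
	3>\Phi(S+w)-\Phi(S)=\sum_{K}\Bigl(\sqrt{a_K}+\sqrt{b_K}-\sqrt{a_K+b_K}\Bigr)
	\ge\frac12\sum_{K}\sqrt{a_K},
$$
and so $\sum_K a_K\le\bigl(\sum_K\sqrt{a_K}\bigr)^2<36$. A link distinguished by $w$ has one vertex
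in each piece of its class, and every vertex lies in at most two links. Thus $w$ distinguishes at
most $2\sum_K a_K\le 72$ links.

\medskip
By averaging, some link is distinguished by at most $72|W|/(m/2)\le 144$ vertices.
\end{proof}

\subsection{The number of trace-sparse graphs}
\label{sec:count}

The count is now the standard vertex deletion argument (cf.\ \cite{ACLZ}).

\begin{theorem}\label{thm:count}
There are at most $n^{146n}$ trace-sparse graphs with vertex set $\{1,\ldots,n\}$.
\end{theorem}

\begin{proof}
Let $T_n$ be the number of these graphs. The bound is clear for $n\le 2$. For a trace-sparse graph
$G$ on $n\ge 3$ vertices, take $x$ and $y$ as in Lemma~\ref{lem:twins} and let
$Z=N(x)\bigtriangleup N(y)$. The vertex $y$ has the same neighbourhood in $G-x$ as in $G$, and
$N(x)=N(y)\bigtriangleup Z$. Hence $G$ is determined by $x$, $y$, $Z$ and the trace-sparse graph
$G-x$. The set $Z$ can be written as a list of $144$ vertices, padded with copies of $x$ if
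necessary. Therefore $T_n\le n^{146}\,T_{n-1}$, and the bound follows by induction.
\end{proof}

\section{$P_7$-free bipartite graphs are trace-sparse}
\label{sec:P7}

Let $G=(U,W,E)$ be a bipartite graph, and let $\F=\{N(u): u\in U\}$ be the family of neighbourhoods
of the vertices of $U$, without repetitions. For $w\in W$, define
$$
	\F_w=\{A\in\F:\ w\notin A \mbox{ and } A+w\in\F\}.
$$
When $w$ is deleted, two different members of $\F$ become equal exactly if they are $A$ and $A+w$
for some $A\in\F_w$. Thus
\begin{equation}\label{eq:delete}
	|\F|=\bigl|\{A\setminus\{w\}: A\in\F\}\bigr|+|\F_w|.
\end{equation}
This identity is familiar from the inductive proof of the Sauer--Shelah lemma and from the theory of
forbidden configurations \cite{Anstee}. The next lemma shows that, in the absence of $P_7$, its last
term can always be made small.

\begin{lemma}\label{lem:key}
If $G=(U,W,E)$ is $P_7$-free and $W\neq\emptyset$, then $|\F_w|\le 2$ for some $w\in W$.
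\end{lemma}

\begin{proof}
Represent each $A\in\F$ by one vertex of $U$ with neighbourhood $A$, and call this vertex $A$ as
well. Adjacency between an element of $W$ and a member of $\F$ then means membership.

Suppose that $|\F_w|\ge 3$ for all $w\in W$. Choose $w$ for which $\max\{|A|: A\in\F_w\}$ is as
small as possible.

The family $\F_w$ is linearly ordered by inclusion. Indeed, if $A,B\in\F_w$, $a\in A\setminus B$ and
$b\in B\setminus A$, then
$$
	A,\ \ a,\ \ A+w,\ \ w,\ \ B+w,\ \ b,\ \ B
$$
is an induced $P_7$. Hence $\F_w$ contains three sets $A\subsetneq B\subsetneq C$. Pick
$b\in B\setminus A$ and $c\in C\setminus B$. The elements $w,b,c$ are distinct, and
\begin{center}
$A+w,\ \ B,\ \ B+w,\ \ C$\quad meet $\{w,b,c\}$ in\quad $\{w\},\ \ \{b\},\ \ \{w,b\},\ \ \{b,c\}$,
\end{center}
respectively. By the choice of $w$, there is a set $D\in\F_b$ with $|D|\ge|C|$. In particular,
$b\notin D$ and $D+b\in\F$. We consider three cases.

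\begin{enumerate}
	\item $w\notin D$. Since $|D|>|B|$, there is an element $d\in D\setminus B$. It differs from $w$
	and $b$, and it lies in neither $A+w$ nor $B+w$. So $G$ contains the induced path
	$$
		A+w,\ \ w,\ \ B+w,\ \ b,\ \ D+b,\ \ d,\ \ D.
	$$

	\item $w\in D$ and $c\in D$. Then $D$ meets $\{w,b,c\}$ in $\{w,c\}$, so $G$ contains the induced
	path
	$$
		A+w,\ \ w,\ \ D,\ \ c,\ \ C,\ \ b,\ \ B.
	$$

	\item $w\in D$ and $c\notin D$. Then $b,c\in C\setminus D$, and hence
	$|D\setminus C|\ge|C\setminus D|\ge 2$. Take $d\in D\setminus C$ different from $w$. It lies in
	neither $B+w$ nor $C$, so $G$ contains the induced path
	$$
		d,\ \ D,\ \ w,\ \ B+w,\ \ b,\ \ C,\ \ c.
	$$
\end{enumerate}
In each case $G$ contains an induced $P_7$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sparse}
Every $P_7$-free bipartite graph is trace-sparse.
\end{theorem}

\begin{proof}
We show by induction on $|W|$ that $|\F|\le 2|W|$ for every $P_7$-free bipartite graph $G=(U,W,E)$
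with $W\neq\emptyset$. This is clear if $|W|=1$. If $|W|\ge 2$, take $w$ as in Lemma~\ref{lem:key}.
Then (\ref{eq:delete}) and the induction hypothesis for $G-w$ give $|\F|\le 2(|W|-1)+2=2|W|$.

Now let $S$ be a non-empty subset of either part of a $P_7$-free bipartite graph. Applying this
bound to the subgraph induced by $S$ and the opposite part, with $S$ in the role of $W$, shows that
there are at most $2|S|$ traces on $S$.
\end{proof}

\noindent
The main result follows.

\begin{theorem}[Lozin and Zamaraev \cite{LZ}]\label{thm:main}
The number of $P_7$-free bipartite graphs with vertex set $\{1,\ldots,n\}$ is $n^{\Theta(n)}$. In
other words, these graphs form a factorial class.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:count} and~\ref{thm:sparse}, the number is at most $n^{146n}$. For the lower
bound, let $k=\lfloor n/2\rfloor$. The perfect matchings between $\{1,\ldots,k\}$ and
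$\{k+1,\ldots,2k\}$ are the edge sets of $k!=n^{\Omega(n)}$ different $P_7$-free bipartite graphs on
$\{1,\ldots,n\}$.
\end{proof}

\section{Concluding remarks and open problems}

We have determined the speed of $P_7$-free bipartite graphs by counting their neighbourhoods. This
approach does not recover the decomposition theorem of \cite{LZ}, but it gives structural
information of another kind. The {\it symmetric difference} of a graph $G$ is the least $d$ such
that every induced subgraph $H$ of $G$ with at least two vertices has two vertices $x,y$ for which
at most $d$ other vertices of $H$ are adjacent to exactly one of $x$ and $y$. Lemma~\ref{lem:twins}
and Theorem~\ref{thm:sparse} immediately confirm the conjecture from \cite{AAALZ}.

\begin{corollary}\label{cor:sd}
Every $P_7$-free bipartite graph has symmetric difference at most $144$.
\end{corollary}

The constants were chosen to keep the calculations short. In particular, the constant $146$ in the
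exponent is larger than the $32+o(1)$ implicit in \cite{LZ}. The cycle on six vertices shows that
the bound in Corollary~\ref{cor:sd} cannot be less than $2$. What is its best value?

\medskip
In contrast, the bound $2|S|$ in Theorem~\ref{thm:sparse} is exact. Let $W=\{1,\ldots,k\}$, and give
the vertices of $U$ the $2k$ neighbourhoods $\{1,\ldots,i\}$ and $\{1,\ldots,i\}+k$, where
$0\le i\le k-1$. In each part of this graph the neighbourhoods can be covered by two chains under
inclusion. The graph is therefore $P_7$-free, since the second, fourth and sixth vertices of $P_7$
have pairwise incomparable neighbourhoods.

\medskip
Lozin and Zamaraev \cite{LZ} conjectured that bipartite graphs excluding a tree and its bipartite
complement have at most factorial speed. A linear bound on the number of traces fails already when
the tree is $P_8$. To see this, let $W$ be the disjoint union of two linearly ordered $k$-element
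sets, and give the vertices of $U$ the $(k+1)^2$ neighbourhoods formed by an initial segment of each
set. No three vertices of $W$ have pairwise incomparable neighbourhoods. On the other hand, $P_8$
and its bipartite complement are connected and have three such vertices in each part, so neither
occurs as an induced subgraph. Longer paths will thus require a further idea.

\end{document}
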